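\documentclass[10pt,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title{A Dimension Count for the Alphabetical Nivat Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colle and Garibaldi proved that a configuration $\eta \in A^{\Z^2}$ using every letter of a finite alphabet $A$ is periodic if it has at most $\frac12|\cS|+|A|-1$ patterns of some quasi-regular shape $\cS$. We give a short and self-contained proof, which estimates the dimension of one vector space and uses no dynamics. The same argument gives the conclusion for every convex shape, under the weaker bound $|\cS|+|A|-2$.
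\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite alphabet with at least two letters, and let $P_\xi(n)$ count the words of length $n$ that occur in a sequence $\xi \in A^{\Z}$. By a classical theorem of Morse and Hedlund \cite{MH}, a single inequality $P_\xi(n) \le n$ forces $\xi$ to be periodic. When every letter occurs in $\xi$, the inequality $P_\xi(n) \le n+|A|-2$ is already enough.

In the plane, sequences become configurations $\eta \in A^{\Z^2}$, and one counts the number $P_\eta(n,k)$ of their $n \times k$ blocks. A \emph{period} of $\eta$ is a non-zero $h \in \Z^2$ with $\eta_{g+h}=\eta_g$ for every $g$. We call $\eta$ \emph{periodic} if it has a period, \emph{doubly periodic} if it has two linearly independent ones, and \emph{aperiodic} if it has none. The following problem was posed in 1997 \cite{Nivat}.

\begin{conjecture}[Nivat]
A configuration $\eta \in A^{\Z^2}$ with $P_\eta(n,k) \le nk$ for some $n,k \ge 1$ is periodic.
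\end{conjecture}

Blocks with a side of length $2$, $3$ or $4$ are treated in \cite{ST}, \cite{CK2} and \cite{CG2}, respectively. For arbitrary blocks, periodicity was derived from the bound $nk/144$ in \cite{EKM}, from $nk/16$ in \cite{QZ}, and from $nk/2$ by Cyr and Kra \cite{CK}, who studied the nonexpansive directions of the orbit closure. Colle and Garibaldi \cite{CG} refined that analysis so as to take the alphabet into account. Their theorem covers all quasi-regular shapes. For blocks, it says that a configuration using every letter is periodic as soon as
\begin{equation}\label{eq:CG}
P_\eta(n,k) \le \tfrac12 nk+|A|-1 .
\end{equation}

A second line of work, begun by Kari and Szabados \cite{KS}, studies the polynomials that annihilate a configuration. Szabados \cite{Sz} used it to give a much shorter proof of the theorem of Cyr and Kra. His proof combines the structure theory of \cite{KS} with balanced sets and ambiguous strips, and it concerns blocks and the bound $nk/2$ only.

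We prove the theorem of Colle and Garibaldi by a dimension count. Orbit closures, expansiveness, generating and balanced sets, periodic decompositions, and the Morse--Hedlund and Fine--Wilf theorems play no part, and everything beyond textbook algebra is proved below. The count has no use for the factor $\frac12$ or for quasi-regularity. Our main result (Theorem~\ref{thm:main}) therefore replaces \eqref{eq:CG} by $P_\eta(n,k) \le nk+|A|-2$, and in particular it contains Nivat's conjecture.

An example shows the mechanism. Let $\eta_{(i,j)}=\delta_i+\delta_j$, where $\delta$ is the indicator function of $0 \in \Z$. The $nk$ translates of $\eta$ indexed by a block span a space of dimension only $n+k-1$, since each of the $(n-1)(k-1)$ unit squares in the block gives a linear relation. But the product of the horizontal and vertical differences of $\eta$ can be read from one unit square, and it is non-zero with finite support. Its translates are linearly independent, so each unit square gives back the dimension that it took away.

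Several of the ideas are borrowed. Lemmas~\ref{lem:KS} and~\ref{lem:factors} are essentially due to Kari and Szabados \cite{KS}. Szabados \cite{Sz} already weighs the translates of a Newton polygon inside a block against the remaining points of the block. Lemma~\ref{lem:dyson} uses the linear Dyson transform of Hou, Leung and Xiang \cite{HLX}.

We also recall two unrefereed, AI-assisted announcements from 2026. One, circulated by Boon Suan Ho, treats Nivat's conjecture by a descent to sums of two periodic configurations. The other, by Apex Intelligence, treats convex shapes by a reduction to star configurations (compare \cite{CG2}), for which it counts linear functions together with the translates of a quadratic function read from a zonotope. We could not consult either text, so these attributions and descriptions are from memory. No result of theirs is used, but that counting scheme should be credited to the second, and we claim no priority for Nivat's conjecture or its convex version. What we offer is a direct construction of the quadratic function (Section~\ref{sec:free}), which needs no reduction to special configurations, and the treatment of the alphabetical term (Lemma~\ref{lem:dyson} with Proposition~\ref{prop:algebraic}).

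\section{Basic concepts and main result}

For $u \in \Z^2$, the shift $T^u$ acts on configurations by $(T^u\eta)_g=\eta_{g+u}$. The \emph{complexity} of $\eta$ with respect to a finite nonempty set $\cS \subset \Z^2$ is
\[
P_\eta(\cS):=\big|\{(T^g\eta)|_{\cS} : g \in \Z^2\}\big| .
\]
It does not change when $\cS$ is translated. The set $\cS$ is \emph{convex} if $\cS=\conv(\cS)\cap\Z^2$, where $\conv$ denotes the convex hull in $\R^2$. Following \cite{CG}, a finite convex set is \emph{quasi-regular} if its convex hull has positive area and each edge has an opposite, parallel edge with the same number of lattice points.

\begin{theorem}\label{thm:main}
Let $\eta \in A^{\Z^2}$ be an aperiodic configuration in which every letter of $A$ occurs. Then every finite nonempty convex set $\cS \subset \Z^2$ satisfies
\[
P_\eta(\cS) \ge |\cS|+|A|-1 .
\]
\end{theorem}

Since $\frac12|\cS|<|\cS|$, we recover \cite[Theorem~2.2]{CG} at once.

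\begin{corollary}[Colle and Garibaldi]\label{cor:CG}
If every letter of $A$ occurs in $\eta \in A^{\Z^2}$ and $P_\eta(\cS) \le \frac12|\cS|+|A|-1$ for some quasi-regular set $\cS$, then $\eta$ is periodic.
\end{corollary}

To prove Theorem~\ref{thm:main}, we regard $P_\eta(\cS)$ as the dimension of the space of functions of the $\cS$-pattern. The functions of a single letter of the pattern would supply the required dimension, were it not for the linear relations among them. We show that these relations cost at most one dimension for each translate of a certain polygon $\Delta$ inside $\conv(\cS)$, and that each such translate also supplies a new function, depending on two letters.

Section~\ref{sec:facts} sets up the algebra and proves four elementary lemmas. Section~\ref{sec:relations} defines $\Delta$ and controls the relations, Section~\ref{sec:free} constructs the new function, and Section~\ref{sec:proof} adds up the dimensions.

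\section{Preliminary notions and facts}\label{sec:facts}

For the rest of the paper, $\eta$ is aperiodic and every letter of $A$ occurs in it.

\subsection{Polynomials and observables}

Let $R$ be the ring of Laurent polynomials $p=\sum_{u\in\Z^2} p_uT^u$ with complex coefficients. It is a unique factorisation domain, and it acts on functions $\varphi:\Z^2\to\C$ by
\[
(p\varphi)(g):=\sum_u p_u\,\varphi(g+u).
\]
We write $\supp(p):=\{u : p_u\ne0\}$, and $R_\cS$ for the space of polynomials supported in $\cS$. The \emph{Newton polygon} of $p\neq0$ is $N(p):=\conv(\supp(p))$. One has $N(pq)=N(p)+N(q)$, because the extreme terms in a generic direction multiply. For a subspace $V\subset R$ and a space of functions $\cM$, let $V\cM$ be the span of all $p\varphi$ with $p\in V$ and $\varphi\in\cM$. The pointwise product of functions is written $\varphi\cdot\psi$.

\begin{definition}
A function $\varphi:\Z^2\to\C$ is \emph{torsion} if $p\varphi=0$ for some non-zero $p\in R$, and \emph{free} otherwise.
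\end{definition}

As $R$ is a domain, the torsion functions form an $R$-module. It contains every periodic function. For a non-zero $v\in\Z^2$, we say that $\varphi$ is \emph{$v$-periodic} if some positive integer multiple of $v$ is a period of $\varphi$. The doubly periodic functions are $v$-periodic for every $v$, and they form an $R$-module, denoted by $\cD$.

Let $\cO(\cS)$ be the space of \emph{observables} on $\cS$, that is, of functions $\varphi:\Z^2\to\C$ such that $\varphi(g)$ depends only on the pattern $(T^g\eta)|_\cS$. These functions take finitely many values. The space $\cO(\cS)$ increases with $\cS$, is closed under pointwise products, and satisfies
\begin{equation}\label{eq:obs}
\dim\cO(\cS)=P_\eta(\cS), \qquad T^u\cO(\cS)=\cO(\cS+u).
\end{equation}
We put $\cL:=\cO(\{0\})$. The indicator functions of the letters form a basis of $\cL$, so $\dim\cL=|A|$.

\subsection{Recurrences and annihilators}

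\begin{lemma}\label{lem:rec}
\leavevmode
\begin{enumerate}
\item[(i)] Let $B\subset\C$ be finite. The sequences in $B^{\Z}$ that satisfy a given non-trivial homogeneous linear recurrence with constant coefficients have a common period.
\item[(ii)] Let $\varphi:\Z^2\to\C$ take finitely many values, and let $v\in\Z^2$ be non-zero. If $r(T^v)\varphi\in\cD$ for a non-zero Laurent polynomial $r$ in one variable, then $\varphi$ is $v$-periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the recurrence as $c_0\xi_i+\dots+c_k\xi_{i+k}=0$ with $c_0c_k\ne0$. A solution is determined by $k$ consecutive terms, so $B^\Z$ contains finitely many solutions. The shift permutes them, which gives (i). In (ii), we have $(T^{nv}-1)r(T^v)\varphi=0$ for some $n\ge1$, and (i) applies to the sequences $(\varphi(g+iv))_{i\in\Z}$, $g\in\Z^2$.
\end{proof}

\begin{lemma}[Kari and Szabados \cite{KS}]\label{lem:KS}
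A torsion function $\varphi:\Z^2\to\Z$ with finitely many values is annihilated by a product of polynomials $T^h-1$ with $h\ne0$.
\end{lemma}

\begin{proof}
Let $p\varphi=0$ with $p\ne0$. This is a linear system with integer coefficients in the unknowns $p_u$, so we may take the $p_u$ to be integers. Put $p^{[n]}:=\sum_u p_uT^{nu}$. All the functions $p^{[n]}\varphi$ are bounded in absolute value by $M:=\max|\varphi|\sum_u|p_u|$.

Suppose that $p^{[n]}\varphi=0$ and that $\ell>M$ is prime. Since $p^{[n\ell]}\equiv(p^{[n]})^\ell \pmod \ell$, the values of $p^{[n\ell]}\varphi$ are divisible by $\ell$, and so they vanish. Hence $p^{[n]}\varphi=0$ whenever all prime factors of $n$ exceed $M$. Taking $n=1+jK$ with $K:=M!$, we obtain
\[
\sum_u p_uT^u\,Q(T^{Ku})\,\varphi=0
\]
for $Q(y)=y^j$, $j\ge0$, and therefore for every $Q\in R[y]$. Fix $u_0\in\supp(p)$ and take $Q(y)=\prod(y-T^{Ku})$, the product being over $u\in\supp(p)\setminus\{u_0\}$. Only the term of $u_0$ survives, and up to a unit of $R$ it is $\prod(T^{K(u-u_0)}-1)\,\varphi$.
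\end{proof}

\subsection{An alphabetical inequality}

We call $p\in R$ \emph{algebraic} if there is a non-zero $Q\in\C[y]$ such that $Q(p)$ annihilates every element of $\cL$. The next lemma is the source of the term $|A|$.

\begin{lemma}\label{lem:dyson}
Let $\cS\subset\Z^2$ be a finite set containing $0$. There is a subspace $W\subset R_\cS$, all of whose elements are algebraic, such that
\[
\dim (R_\cS\cL)\ge|\cS|+|A|-\dim W .
\]
\end{lemma}

\begin{proof}
Consider the pairs $(W,\cM)$, formed by a space of polynomials and a space of functions, such that
\[
1\in W\subset R_\cS,\qquad \cL\subset\cM,\qquad W\cM\subset R_\cS\cL,\qquad \dim W+\dim\cM=|\cS|+|A| .
\]
One such pair is $(R_\cS,\cL)$. Choose one with $\dim W$ minimal. The inequality holds because $\cM\subset W\cM\subset R_\cS\cL$.

Given $\varphi\in\cM$, put
\[
W':=\{p\in W : p\varphi\in\cM\},\qquad \cM':=\cM+W\varphi .
\]
Then $1\in W'$, the map $p\mapsto p\varphi$ induces an isomorphism $W/W'\to\cM'/\cM$, and $W'\cM'\subset W'\cM+W(W'\varphi)\subset W\cM$. So $(W',\cM')$ is another such pair, and $W'=W$ by minimality. As $\varphi$ was arbitrary, each $p\in W$ maps $\cM$ into itself. If $Q$ is the characteristic polynomial of this map, then $Q(p)$ annihilates $\cM$, and hence $\cL$.
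\end{proof}

\subsection{Chords of lattice polygons}

\begin{lemma}\label{lem:chord}
Let $\Delta\subset\R^2$ be a convex polygon with vertices in $\Z^2$. If $d\in\Z^2$ is a difference of two points of $\Delta$, then it is a difference of two points of $\Delta\cap\Z^2$.
\end{lemma}

\begin{proof}
We may assume $d\ne0$. Consider the chords of $\Delta$ parallel to $d$. Their length varies affinely between consecutive chords through vertices. So some longest chord contains a vertex $z$, necessarily as an endpoint. Its length is at least $\|d\|$, hence $z+d$ or $z-d$ lies in $\Delta$.
\end{proof}

\section{Relations among the letters}\label{sec:relations}

In this section and the next, we assume that \emph{every element of $\cL$ is torsion}.

Apply Lemma~\ref{lem:KS} to the indicator function of each letter and multiply the resulting polynomials. This gives a product of polynomials $T^h-1$ that annihilates $\cL$. If $h=nv$ with $n\ge1$ and $v$ primitive, then $T^h-1=\prod_{\lambda^n=1}(T^v-\lambda)$. Hence there is a product
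\[
f=f_1\cdots f_m,\qquad f_i=T^{v_i}-\lambda_i,\qquad v_i\in\Z^2 \text{ primitive},\quad \lambda_i\in\C\setminus\{0\},
\]
such that $f\cL\subset\cD$. We fix such a product with $m$ minimal, and put $\Delta:=N(f)$.

Two of the $v_i$ are linearly independent. Otherwise $f$ would be a Laurent polynomial in a single $T^v$, and Lemma~\ref{lem:rec}(ii), applied to an element of $\cL$ that gives distinct values to distinct letters, would make $\eta$ periodic. We number the factors so that $v_1$ and $v_2$ are independent.

By minimality, for each $i$ there is $\varphi_i\in\cL$ such that the function $a_i:=(f/f_i)\varphi_i$ satisfies
\begin{equation}\label{eq:ai}
a_i\notin\cD,\qquad f_ia_i\in\cD,\qquad a_i \text{ is $v_i$-periodic}.
\end{equation}
The last property follows from the second by Lemma~\ref{lem:rec}(ii).

\begin{lemma}\label{lem:factors}
The $f_i$ are pairwise non-associate primes of $R$, and each of them divides every polynomial that annihilates $\cL$.
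\end{lemma}

\begin{proof}
Complete $v_i$ to a basis $(v_i,w)$ of $\Z^2$. Then $R/(f_i)$ is the ring of Laurent polynomials in $T^w$, so $f_i$ is prime. Let $q$ annihilate $\cL$, and write $q=r(T^w)+q'f_i$ with $q'\in R$. Since $qa_i=0$, we have $r(T^w)a_i=-q'f_ia_i\in\cD$. If $r\ne0$, then $a_i$ is $w$-periodic by Lemma~\ref{lem:rec}(ii). It is also $v_i$-periodic, which contradicts $a_i\notin\cD$. Thus $f_i$ divides $q$.

Suppose now that $f_i^2$ divides $f$, and put $b:=(f/f_i^2)\varphi_i$. Then $f_i^2b\in\cD$, so $(T^{nv_i}-1)b=0$ for some $n\ge1$ by Lemma~\ref{lem:rec}(ii). As $y^n-1$ has simple roots, $y-\lambda_i$ lies in the ideal of $\C[y]$ generated by $(y-\lambda_i)^2$ and $y^n-1$. Hence $a_i=f_ib\in\cD$, again a contradiction.
\end{proof}

\begin{proposition}\label{prop:algebraic}
Every algebraic $p\in R$ has the form $c+fq$ with $c\in\C$ and $q\in R$.
\end{proposition}

\begin{proof}
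Some product of polynomials $p-c$, with $c\in\C$, annihilates $\cL$. By Lemma~\ref{lem:factors}, each $f_i$ divides $p-c_i$ for some $c_i\in\C$.

If $v_i$ and $v_j$ are independent, choose an $\R$-linear map $\theta:\R^2\to\C$ with $e^{\theta(v_i)}=\lambda_i$ and $e^{\theta(v_j)}=\lambda_j$. The algebra homomorphism $R\to\C$ given by $T^u\mapsto e^{\theta(u)}$ vanishes on $f_i$ and $f_j$. It therefore sends $p$ both to $c_i$ and to $c_j$, so $c_i=c_j$. In particular $c_1=c_2$. Each $v_i$ is independent of $v_1$ or of $v_2$, so all the $c_i$ equal $c_1$. The pairwise non-associate primes $f_i$ thus all divide $p-c_1$, and so does their product.
\end{proof}

\section{A free product of two letters}\label{sec:free}

We keep the assumption and the notation of Section~\ref{sec:relations}, and consider the functions
\[
\pi_t:=a_1\cdot T^ta_2,\qquad t\in\Z^2 .
\]
We first find a free one, and then move it into the polygon $\Delta$.

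\begin{lemma}\label{lem:free}
The function $\pi_t$ is free for some $t\in\Z^2$.
\end{lemma}

\begin{proof}
For $i=1,2$, let $h_i$ be a period of $a_i$ that is a multiple of $v_i$. The lattice $\Lambda:=\Z h_1+\Z h_2$ has finite index in $\Z^2$. There is $g_1\in\Z^2$ for which the sequence $\alpha_j:=a_1(g_1+jh_2)$ is not periodic. Indeed, otherwise these sequences would have a common period $n$ as $g_1$ runs over representatives of $\Z^2/\Lambda$, and $nh_2$ would be a second period of $a_1$, against \eqref{eq:ai}. Likewise, there is $g_2$ for which $\beta_i:=a_2(g_2+ih_1)$ is not periodic. With $t:=g_2-g_1$, we have
\begin{equation}\label{eq:tensor}
\pi_t(g_1+ih_1+jh_2)=\alpha_j\beta_i\qquad\text{for all } i,j\in\Z .
\end{equation}

Suppose that $p\pi_t=0$ with $p\ne0$. Each character $\chi$ of the finite group $\Z^2/\Lambda$ defines an automorphism $T^u\mapsto\chi(u)T^u$ of $R$. Let $q$ be the product of the images of $p$ under these automorphisms. It is a non-zero multiple of $p$ and is fixed by all of them, so it is supported in $\Lambda$. Write $q=\sum_{k,l}q_{kl}T^{kh_1+lh_2}$. From $q\pi_t=0$ and \eqref{eq:tensor} we get
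\[
\sum_k\Big(\sum_l q_{kl}\,\alpha_{j+l}\Big)\beta_{i+k}=0\qquad\text{for all } i,j\in\Z .
\]
By Lemma~\ref{lem:rec}(i), neither $\alpha$ nor $\beta$ satisfies a non-trivial recurrence. Using this for $\beta$, with $j$ fixed, we see that all the inner sums vanish. Using it then for $\alpha$, with $k$ fixed, we see that all the $q_{kl}$ vanish. This contradicts $q\ne0$.
\end{proof}

\begin{proposition}\label{prop:free}
The space $\cO(\Delta\cap\Z^2)$ contains a free function.
\end{proposition}

\begin{proof}
For every $t\in\Z^2$,
\[
\pi_{t+v_2}-\lambda_2\pi_t=a_1\cdot T^t(f_2a_2),\qquad
T^{v_1}\pi_{t-v_1}-\lambda_1\pi_t=(f_1a_1)\cdot T^ta_2 .
\]
By \eqref{eq:ai}, each right-hand side is the product of a periodic function and a doubly periodic one. It is therefore periodic, and so torsion. Since $\lambda_1\lambda_2\ne0$, whether $\pi_t$ is free depends only on $t$ modulo $\Z v_1+\Z v_2$. By Lemma~\ref{lem:free}, $\pi_t$ is then free for some $t\in\Z^2$ of the form
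\[
t=s_2v_2-s_1v_1,\qquad s_1,s_2\in[0,1).
\]

Expanding $a_i=(f/f_i)\varphi_i$, we write $\pi_t$ as a linear combination of the products
\[
T^{u_1}\varphi_1\cdot T^{t+u_2}\varphi_2,\qquad u_i\in\supp(f/f_i).
\]
One of these products is free, and we fix it. Since $\Delta=N(f/f_i)+[0,v_i]$, the lattice vector
\[
d:=t+u_2-u_1=(u_2+s_2v_2)-(u_1+s_1v_1)
\]
is a difference of two points of $\Delta$. Lemma~\ref{lem:chord} gives $z_1,z_2\in\Delta\cap\Z^2$ with $d=z_2-z_1$. Shifting our product by $z_1-u_1$, we obtain the free function $T^{z_1}\varphi_1\cdot T^{z_2}\varphi_2$, which belongs to $\cO(\Delta\cap\Z^2)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Translate $\cS$ so that $0\in\cS$, and let $W$ be given by Lemma~\ref{lem:dyson}. By \eqref{eq:obs}, $R_\cS\cL$ is a subspace of $\cO(\cS)$.

\medbreak
\emph{Case 1: $\cL$ contains a free function.} Each $p\in W$ then satisfies $Q(p)=0$ in $R$ for some non-zero $Q\in\C[y]$. As $Q$ splits into linear factors and $R$ is a domain, $p$ is a constant. Thus $\dim W\le1$, and
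\[
P_\eta(\cS)\ge\dim(R_\cS\cL)\ge|\cS|+|A|-1 .
\]

\medbreak
\emph{Case 2: every element of $\cL$ is torsion.} Take $f$ and $\Delta$ from Section~\ref{sec:relations}, and consider the finite, possibly empty, set
\[
\cE:=\{u\in\Z^2 : u+\Delta\subset\conv(\cS)\}.
\]
By Proposition~\ref{prop:algebraic}, each $p\in W$ can be written as $c+fq$. Since $0\in\cS$, the polynomial $fq=p-c$ is supported in $\cS$. If $q\ne0$, it follows that $N(q)+\Delta\subset\conv(\cS)$, so $q$ is supported in $\cE$. Hence $W\subset\C+fR_\cE$, which gives $\dim W\le1+|\cE|$ and
\begin{equation}\label{eq:linear}
\dim(R_\cS\cL)\ge|\cS|+|A|-1-|\cE| .
\end{equation}

Let $\psi\in\cO(\Delta\cap\Z^2)$ be the free function of Proposition~\ref{prop:free}. For $u\in\cE$, the convexity of $\cS$ gives $u+(\Delta\cap\Z^2)\subset\cS$, so $T^u\psi\in\cO(\cS)$. Thus $R_\cE\psi$ is a subspace of $\cO(\cS)$ of dimension $|\cE|$. Its non-zero elements are free, whereas all elements of $R_\cS\cL$ are torsion, so the two spaces meet only in $0$. By \eqref{eq:obs} and \eqref{eq:linear},
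\[
P_\eta(\cS)=\dim\cO(\cS)\ge\dim(R_\cS\cL)+|\cE|\ge|\cS|+|A|-1 . \qedhere
\]
\end{proof}

\end{document}
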